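\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\bf The number of ramified coverings of the sphere\\ by a general Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\sX{{\sf X}}
\def\cD{{\cal D}}
\def\cH{{\cal H}}
\def\cM{{\cal M}}
\def\cO{{\cal O}}
\def\cS{{\cal S}}
\def\CC{{\mathbb C}}
\def\proof{\noindent{\bf Proof:\quad}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We count the ramified coverings of the sphere by one fixed general Riemann surface, of any
genus $g\ge2$, with arbitrary ramification types over zero and infinity and with as many
elementary branch points prescribed as the surface allows. The generating series is given in
closed form, uniformly in $g$, in terms of the series for genus zero. The main step is an
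explicit formula for the degree of every double ramification locus that is generically finite
over the moduli space of curves. This solves the excess intersection problem that arises in
de Jonqui\`eres' count of principal divisors.
\end{abstract}

\section{Introduction}

Hurwitz~\cite{Hu} asked for the number of ramified coverings of the sphere with prescribed
branch points, the covering surface being allowed to vary. When there is one non-elementary
branch point he gave the answer in genus $0$. Goulden and Jackson~\cite{GJtorus} and,
independently, Vakil~\cite{V} proved an explicit formula in genus $1$. In arbitrary genus the
answer is a Hodge integral~\cite{ELSV}. Here we study the problem in which the covering surface
is prescribed too, and find that it has an explicit solution in all genera at once, even with
two non-elementary branch points.

Throughout, $\sX$ is a compact Riemann surface of genus $g\ge2$ that is {\em general}, by which
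we mean that it lies outside a suitable countable union of proper subvarieties of the moduli
space $\cM_g$. A {\em signature} of length $m\ge2$ is a vector $a=(a_1,\ldots,a_m)$ of nonzero
integers with sum $0$. Let
$$\cD(a)=\{(P_1,\ldots,P_m)\in\sX^m:\ \mbox{the $P_i$ are distinct and
$a_1P_1+\cdots+a_mP_m$ is principal}\}.$$
A {\em covering of signature $a$} consists of a point of $\cD(a)$ and a meromorphic function $f$
with divisor $\sum a_iP_i$. Such coverings depend on
$$k=m-g+1$$
parameters. For $m\ge g$, let $N_g(a)$ be the number of them that have $k$ given general points
of $\CC^*$ among their branch points. For $m=g$ the set $\cD(a)$ is finite, and we write
$d_g(a)=|\cD(a)|$. This is the degree over $\cM_g$ of the double ramification locus in
$\cM_{g,g}$.

For a set $B$ of indices let $a_B=\sum_{i\in B}a_i$. Let $\Pi(a)$ be the set of partitions of
$\{1,\ldots,m\}$ all of whose blocks satisfy $a_B=0$. We write
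$(x)_j=x(x-1)\cdots(x-j+1)$, and $e_j$ for the $j$-th elementary symmetric function.

\begin{theorem}\label{T1}
If $a$ is a signature of length $g$, then
$$d_g(a)=g!\prod_{i=1}^g a_i^2-\sum_{\pi\in\Pi(a)}\lambda_1!\cdots\lambda_l!
\sum_{j=0}^{l}(g)_j\,(1-3g)_{l-j}\,e_j(\lambda_1+1,\ldots,\lambda_l+1),$$
where $\lambda_1,\ldots,\lambda_l$ are the sizes of the blocks of $\pi$. In particular,
$d_g(a)=g!\left(\prod_i a_i^2-(g-1)^2\right)$ if no nonempty proper subset of the entries has
sum $0$.
\end{theorem}

For example, $d_3(3,-2,-1)=192=24\cdot8$, which agrees with the count obtained by projecting a
plane quartic from the residual points of its $24$ flex lines. Also
$d_4(2,1,-2,-1)=384-216+96=264=2\cdot12\cdot11$, as it must be, since a general surface of genus
$4$ has two trigonal pencils, each with $12$ branch points.

To state the result for all $m$, let $p_i$ be an indeterminate for each nonzero integer $i$, let
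$p_a=p_{a_1}\cdots p_{a_m}$, and put
$$F_g=\sum_{m\ge g}\sum_a\frac{N_g(a)\,p_a}{m!\,(m-g+1)!},\qquad
F_0=\sum_{m\ge2}\sum_a\frac{H_0(a)\,p_a}{m!\,(m-2)!}.$$
The inner sums are over signatures of length $m$, and $H_0(a)$ is the usual genus $0$ double
Hurwitz number with labelled zeros and poles~\cite{GJV,CJM}. In particular $H_0(i,-i)=1/|i|$.
For a series in $z$ and $z^{-1}$, let $\langle\,\cdot\,\rangle$ denote the constant term, and let
$D=z\,\partial/\partial z$. Define
\begin{equation}\label{eR}
R_g(v)=[y^g]\left(\frac{d}{dy}(yM)\right)^{g}M^{1-3g},\qquad\mbox{where}\quad
M=\sum_{j\ge0}\langle v^j\rangle y^j .
\end{equation}

\begin{theorem}\label{T2}
Let $\displaystyle v=\sum_{i\ge1}\left(p_{-i}z^{-i}+i\frac{\partial F_0}{\partial p_{-i}}z^i\right)$.
Then, for every $g\ge2$,
$$F_g=\left\langle (D^2v)^g\,\frac{1-(1+Dv)^{2-3g}}{Dv}\right\rangle-(3g-2)R_g(v).$$
\end{theorem}

For the almost simple coverings of~\cite{GJtorus} the series $F_0$ can be eliminated, and this is
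done in Section~\ref{Sas}.

The enumeration of coverings by a fixed general surface goes back to Castelnuovo's count of
pencils of least degree. Cela, Pandharipande and Schmitt~\cite{CPS}, Farkas and Lian~\cite{FL},
and Cela and Lian~\cite{CL} have obtained formulas when the conditions are imposed at {\em fixed}
points of $\sX$. Conditions at {\em moving} points are harder, because the points can collide.
Lian~\cite{L} has treated moving ramification points in different fibres, with closed formulas in
genus $1$ and a degeneration formula in higher genus, and Mueller~\cite{Mue} has studied more
general ramification types in genus $1$. Our numbers are components of the class of the Hurwitz
correspondence, whose determination is posed in~\cite[\S1.5]{CPS}. That class is tautological,
by the methods of Faber and Pandharipande~\cite{FP}, but few formulas for it are known.

The first term in Theorem~\ref{T1} is the classical virtual count of de Jonqui\`eres type
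(see~\cite{Mul} for its use, and~\cite{F,U} for the enumerative validity of such counts). The
case $d_2(i,-i)=2(i^4-1)$ is also known (see~\cite{T}). What is new is the correction for
arbitrary $g$. We do not compute it by excess intersection theory. We show that it depends only
on which subsets of $a$ have sum zero, and that it is annihilated by a join operator. These two
properties reduce it to a case in which there are no coverings at all. The first has an analogue
in genus $0$, in the counts of Sugiyama~\cite{S} and of Chen and Prado~\cite{CP}. We have not
been able to extend the method to three or more non-elementary branch points.

\section{Combinatorialization of coverings by a general surface}

Let $J$ be the Jacobian of $\sX$. For an integer vector $a$ of length $m$ and sum $0$, let
$$\phi_a\colon\sX^m\longrightarrow J,\qquad (P_1,\ldots,P_m)\longmapsto
\cO(a_1P_1+\cdots+a_mP_m).$$
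By the Riemann--Hurwitz formula, a covering of signature $a$ has $r=m+2g-2$ critical points over
$\CC^*$, counted with multiplicity. We begin with the standard consequences of generality
(compare~\cite[\S2]{L} and~\cite{HS}).

\begin{lemma}\label{Lgen}
{\rm(i)} Let $a$ be a signature of length $m$. Then $\phi_a$ is a submersion at every point of
$\cD(a)$. Thus $\cD(a)$ is empty or smooth of dimension $m-g$, and it is empty if $m<g$. The
points of $\cD(a)$ at which $f$ has fewer than $r$ distinct branch points in $\CC^*$ form a
subset of dimension less than $m-g$.

{\rm(ii)} If a nonconstant meromorphic function on $\sX$ has degree $n$ and $l$ distinct poles,
then $n+l\ge g+1$.
\end{lemma}
\proof The subscheme of $\cM_{g,m}$ on which $\cO(\sum a_iP_i)$ is trivial is the Hurwitz space
of genus $g$ coverings of signature $a$, taken up to multiplication of $f$ by a constant. This
space is smooth of dimension $r-1=(3g-3)+(m-g)$, and the coverings with $r$ distinct branch
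points in $\CC^*$ are dense in it. By generic smoothness, its fibre over $\sX\in\cM_g$ is empty
or smooth of dimension $m-g$. This fibre is the scheme-theoretic fibre of $\phi_a$ over $0$ with
the diagonals removed, and (i) follows.

For (ii), the divisors of $f-c$, for general $c\in\CC$, give a curve in $\cD(a)$ for a signature
$a$ of length $n+l$. Hence $n+l-g\ge1$. \qed

Let $a$ be a signature of length $m\ge g$. We consider trees with leaves $1,\ldots,m$, with a
root of degree $g$, and with all other vertices of degree $3$. Such a tree has $k=m-g+1$ internal
vertices, including the root. For an edge $e$, let $a_e$ be the sum of the $a_i$ over the leaves
$i$ that $e$ separates from the root. An {\em $a$-tree} is a tree of this kind with $a_e\ne0$ for
all $e$, together with a total order on its internal vertices that satisfies the following
condition. On each internal edge $e$, the end farther from the root is the earlier one if and
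only if $a_e>0$. The numbers $a_e$ on the edges at the root of an $a$-tree $T$ form a signature
$a(T)$ of length $g$, defined up to order.

\begin{lemma}\label{Ltree}
$$N_g(a)=(3g-2)\sum_{T}d_g(a(T))\prod_{e\ {\rm internal}}|a_e|,$$
where the sum is over all $a$-trees.
\end{lemma}
\proof Let $\overline\cH$ be the stack of admissible covers~\cite{HM,ACV} of genus $g$ and
signature $a$, with labelled zeros and poles and with $r$ labelled elementary branch points
$\zeta_1,\ldots,\zeta_r$. It is proper. Its local structure over $\overline\cM_{0,r+2}$ is given
by equations $\tau^w=t$, one for each node of the source, where $w$ is the ramification index at
the node and $t$ is the smoothing parameter of its image. In particular it is flat over
$\overline\cM_{0,r+2}$. Since $r-k=3g-3$, the map
$$\overline\cH\longrightarrow\overline\cM_g\times\overline\cM_{0,k+2}$$
that records the stable model of the source and the points $0,\zeta_1,\ldots,\zeta_k,\infty$ has
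degree $(3g-3)!\,N_g(a)$.

By flatness we may compute this degree over any chosen point of $\overline\cM_{0,k+2}$. We choose
the chain of $k$ spheres with $0$ on the first, $\infty$ on the last and $\zeta_j$ on the $j$-th.
The fibre of $\overline\cM_{0,r+2}$ over this point is reduced, of dimension $3g-3$. At a general
point of any of its components, the remaining branch points are distinct smooth points of the
chain. The degree is therefore the number of admissible covers of such marked chains, each
equipped with an identification of the stable model of its source with $\sX$. Each is weighted
by the product of the indices $w$ at its nodes, divided by the order of its automorphism group.

The source of such a cover consists of $\sX$ and rational components, and its dual graph is a
tree. Each component covers one sphere of the chain, and has a signature with respect to the two
ends of that sphere. By Lemma~\ref{Lgen} the signature of $\sX$ has length at least $g$, so $\sX$
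has at least $3g-2$ elementary ramification points. But no sphere carries more than $3g-2$ of the
$\zeta_j$. Hence the signature of $\sX$ has length exactly $g$, and $\sX$ accounts for one of
$\zeta_1,\ldots,\zeta_k$ and for all of $\zeta_{k+1},\ldots,\zeta_r$. Over each of the other
spheres there is exactly one rational component whose signature has length $3$. Every remaining
component is a cyclic cover $\xi\mapsto\xi^w$. Attach a leaf to the dual graph for each zero and
pole, suppress the cyclic covers, and order the vertices along the chain. The result is an
$a$-tree $T$ with root $\sX$.

Conversely, fix $T$. Each rational component with three labelled special points is uniquely
determined and has no automorphisms. For the root there are $d_g(a(T))$ choices of the special
points, and $(3g-2)!$ labellings of the branch points. An edge $e$ corresponds to a string of
cyclic covers, each with $|a_e|$ automorphisms. The number of nodes along the string exceeds the
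number of cyclic covers by one if $e$ is internal, and equals it otherwise. The weight of each
cover is therefore $\prod|a_e|$, over the internal edges. The result follows on dividing by
$(3g-3)!$. \qed

This argument is modelled on that of Cavalieri, Johnson and Markwig~\cite{CJM}. Their formula
states that, for $m\ge3$, $H_0(a)$ is the sum of $\prod|a_e|$ over the corresponding ordered
trees with no root.

\section{The differential equation}

For $v=\sum_{i\ne0}v_iz^i$, let
$$\Phi_g(v)=\frac1{g!}\sum_a d_g(a)\,v_{a_1}\cdots v_{a_g},$$
where the sum is over signatures of length $g$. The next result sums the branches of the trees
by means of the Hopf equation. This equation is the well-known genus $0$ form of the cut-and-join
equation (see~\cite{Du,NZ}).

\begin{lemma}\label{Lhopf}
There is a series $v(t)=\sum_{i\ne0}v_i(t)z^i$, with no term of degree $0$ in the $p_i$, such that
\begin{equation}\label{ehopf}
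\frac{\partial v}{\partial t}=v\,Dv,
\end{equation}
$v(1)$ is the series of Theorem~\ref{T2}, and
$$F_g=(3g-2)\int_0^1\Phi_g(v(t))\,dt .$$
\end{lemma}
\proof Assign a time in $[0,1]$ to each internal vertex of a tree. The assignments that induce a
given order have volume $1/k!$. Thus the sum over orders in Lemma~\ref{Ltree}, divided by $k!$,
is an integral over times.

Let $v_i(t)$ be the exponential generating series, with respect to labelled leaves, for the
branches that hang from a vertex at time $t$ by an edge $e$ with $a_e=i$. A branch is either a
leaf, or an internal edge followed by a vertex from which an unordered pair of branches hangs.
Therefore
$$v_i(t)=p_i+\frac{|i|}{2}\int_{I}\sum_{j+l=i}v_j(u)v_l(u)\,du,$$
where $I=[0,t]$ if $i>0$ and $I=[t,1]$ if $i<0$. Differentiation gives~(\ref{ehopf}). A tree is
an unordered collection of $g$ branches hanging from the root, so Lemma~\ref{Ltree} gives the
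expression for $F_g$.

Finally, let $i>0$. Clearly $v_{-i}(1)=p_{-i}$. A branch counted by $v_i(1)$, other than a single
leaf, is a tree with no root and with one further leaf, whose entry is $-i$. It is weighted by an
additional factor $i$. The formula of~\cite{CJM}, together with $H_0(i,-i)=1/i$, gives
$v_i(1)=i\,\partial F_0/\partial p_{-i}$. \qed

The two integrals that will be needed can be evaluated in closed form.

\begin{lemma}\label{Lint}
The series $R_g(v(t))$ is independent of $t$, and
$$(3g-2)\int_0^1\left\langle(D^2v(t))^g\right\rangle dt=
\left.\left\langle (D^2v)^g\,\frac{1-(1+Dv)^{2-3g}}{Dv}\right\rangle\right|_{t=1}.$$
\end{lemma}
\proof The constant term of any series of the form $DA$ is zero. By~(\ref{ehopf}),
$\partial v^j/\partial t=\frac{j}{j+1}Dv^{j+1}$, so each $\langle v^j\rangle$ is independent of
$t$. This gives the first assertion.

Let $L=\partial/\partial t-vD$ and $U=Dv$. Then $L$ is a derivation, and~(\ref{ehopf}) gives
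$LU=U^2$ and $L(D^2v)=3U\,D^2v$. Moreover
$\partial\langle A\rangle/\partial t=\langle LA-UA\rangle$. Hence, for any power series $h(t,U)$
in $U$,
$$\frac{\partial}{\partial t}\left\langle(D^2v)^gh\right\rangle=
\left\langle(D^2v)^g\left(\frac{\partial h}{\partial t}+U^2\frac{\partial h}{\partial U}
+(3g-1)Uh\right)\right\rangle .$$
For $h=(1-(1+tU)^{2-3g})/U$ the inner bracket equals $3g-2$, and $h(0,U)=0$. The second assertion
follows by integration. \qed

It remains to determine $\Phi_g$, which is the content of Theorem~\ref{T1}.

\section{The excess $\rho$}

Let $a$ be a signature of length $g$. The degree of $\phi_a$ is $g!\prod a_i^2$. Indeed, the
class of a point of $J$ is $\prod_j\alpha_j\beta_j$ for a symplectic basis
$\alpha_j,\beta_j$ of $H^1(\sX)$. In its pullback each of the $g$ factors of $\sX^g$ must
receive one of the $g$ pairs $\alpha_j\beta_j$, and the $i$-th factor then contributes $a_i^2$.
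We define the {\em excess} by
$$\rho(a)=g!\prod_{i=1}^ga_i^2-d_g(a).$$

For a complex vector $a$ of length $m$, let $Z_a$ be the set of $P\in\sX^m$ at which the formal
sum $\sum a_iP_i$ is zero. It is the union, over $\pi\in\Pi(a)$, of the diagonals $\Delta_\pi$ on
which the points in each block of $\pi$ coincide. By Lemma~\ref{Lgen}, a nonzero principal
divisor on $\sX$ is supported on at least $g$ points. For a signature of length $g$ the fibre
$\phi_a^{-1}(0)$ is therefore the disjoint union of $Z_a$ and the $d_g(a)$ regular points of
$\cD(a)$. Thus $\rho(a)$ is the local topological degree of $\phi_a$ along $Z_a$.

The next lemma describes how principal divisors can approach $Z_a$. The {\em blocks} of a point
$Q\in\sX^m$ are the maximal sets of indices on which $Q_i$ is constant. We choose a local
coordinate $\xi$ centred at each of the distinct points among the $Q_i$. For $P$ near $Q$ and $i$
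in the block $B$, we write $\xi_i=\xi(P_i)$ and
$$\delta_i=\prod_{j\in B,\ j\ne i}(\xi_i-\xi_j).$$

\begin{lemma}\label{Lcoll}
Let $(a,P)$ run through a sequence in $\CC^m\times\sX^m$ such that $a$ tends to a vector with no
zero entry and $P$ tends to $Q$. Suppose that each term satisfies $a_B=0$ for every block $B$ of
$Q$, that $P\notin Z_a$, and that
\begin{equation}\label{eabel}
\sum_{i=1}^ma_i\int_{Q_i}^{P_i}\eta=0
\end{equation}
for every holomorphic differential $\eta$, where the paths lie in the coordinate discs. Then
$m\ge g+1$. If $m=g+1$ then, along a subsequence, all the ratios $\delta_i/\delta_j$ have finite
nonzero limits.
\end{lemma}
\proof Let $\mu_{B,j}=\sum_{i\in B}a_i\xi_i^j$, so that $\mu_{B,0}=0$. Let $\epsilon$ be the
largest of the $|\mu_{B,j}|$ with $1\le j<|B|$. Since $P\notin Z_a$, Vandermonde's determinant
shows that $\epsilon>0$. Passing to a subsequence, we may assume that
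$\mu_{B,j}/\epsilon\to c_{B,j}$ for $1\le j<|B|$, where the $c_{B,j}$ are not all zero.

Let $h$ be holomorphic near $\xi=0$. The sum $\sum_{i\in B}a_ih(\xi_i)$ is unchanged when $h$ is
replaced by its remainder modulo $\prod_{i\in B}(\xi-\xi_i)$. This remainder is a polynomial of
degree less than $|B|$ that tends to the Taylor polynomial of $h$. Hence
$$\frac1\epsilon\sum_{i\in B}a_ih(\xi_i)\longrightarrow\sum_{j=1}^{|B|-1}c_{B,j}\,[\xi^j]h .$$
Taking $h$ to be a local primitive of $\eta$, we deduce from~(\ref{eabel}) that
$$\sum_B{\rm Res}_{\xi=0}\Biggl(\sum_{j=1}^{|B|-1}\frac{c_{B,j}}{j}\,\xi^{-j}\Biggr)\eta=0$$
for every $\eta$. By Serre duality there is a nonconstant meromorphic function on $\sX$ with
exactly these principal parts. Its pole at the point of $B$, if there is one, has order
$n_B\le|B|-1$. By Lemma~\ref{Lgen}(ii),
$$g+1\le\sum_{B:\ n_B>0}(n_B+1)\le m .$$
If $m=g+1$ there is equality throughout, so $c_{B,|B|-1}\ne0$ for every $B$. For $i\in B$, the
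polynomial $h=\prod_{j\in B,\,j\ne i}(\xi-\xi_j)$ tends to $\xi^{|B|-1}$, and
$\sum_{j\in B}a_jh(\xi_j)=a_i\delta_i$. Thus $a_i\delta_i/\epsilon\to c_{B,|B|-1}\ne0$, and the
result follows. \qed

The {\em pattern} of a vector $a$ is the family of sets $B$ with $a_B=0$.

\begin{lemma}\label{Lpat}
The excess $\rho(a)$ depends only on the pattern of $a$.
\end{lemma}
\proof Fix the pattern of a signature of length $g$. Let $V\subset\CC^g$ be the subspace defined
by $a_B=0$ for all $B$ in the pattern. The vectors with exactly this pattern form the complement
$V^\circ$ of finitely many complex hyperplanes in $V$, so $V^\circ$ is path connected. These
vectors have no zero entry, and they all have the same set $Z_a=Z$.

If $a\in V$ is an integer vector, then $\phi_a(Z)=0$. Near $Z$ we may therefore compose $\phi_a$
with the logarithm of $J$, to obtain a map $\widetilde\phi_a$ to the Lie algebra of $J$. Near a
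point $Q\in Z$, this map is given by the left side of~(\ref{eabel}), which is linear in $a$.
Since $V$ has a basis of integer vectors, $\widetilde\phi_a$ is thereby defined for all $a\in V$,
on a fixed neighbourhood of $Z$.

Join two signatures in $V^\circ$ by a path in $V^\circ$. By Lemma~\ref{Lcoll} with $m=g$, and by
compactness, there is a closed neighbourhood of $Z$ in which the zero set of $\widetilde\phi_a$
is exactly $Z$ for every $a$ on the path. The local degree along $Z$ is therefore constant along
the path. \qed

For a signature $a$ of length $g+1$, let $a^{ij}$ be the vector obtained by replacing the two
entries $a_i,a_j$ by the single entry $a_i+a_j$. We say that a symmetric function $\sigma$ on
signatures of length $g$ satisfies the {\em join equation} if
\begin{equation}\label{ejoin}
\sum_{i<j}(a_i+a_j)\,\sigma(a^{ij})=0
\end{equation}
for every such $a$. Terms with $a_i+a_j=0$ are omitted.

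\begin{lemma}\label{Ljoin}
The excess $\rho$ satisfies the join equation.
\end{lemma}
\proof Consider $\phi_a\colon\sX^{g+1}\to J$, and let $\Delta_{ij}$ be the divisor $P_i=P_j$. At
a point of $\phi_a^{-1}(0)\setminus Z_a$, the divisor $\sum a_iP_i$ is supported on at least $g$
points. The point therefore either belongs to $\cD(a)$ or lies on exactly one $\Delta_{ij}$. In
the second case $a_i+a_j\ne0$, and the point belongs to $\cD(a^{ij})\subset\Delta_{ij}$. By
Lemma~\ref{Lgen}, $\phi_a^{-1}(0)\setminus Z_a$ is thus a smooth curve, and it meets each
$\Delta_{ij}$ with $a_i+a_j\ne0$ transversally, in $d_g(a^{ij})$ points. Let $\Gamma$ be its
closure. The pullback of the point $0$ is represented by a cycle on $\phi_a^{-1}(0)$
(see~\cite[Ch.~6]{Fu}), so
$$\phi_a^*[0]=[\Gamma]+\gamma,$$
where $\gamma$ is a $1$-cycle supported on $Z_a$. We intersect both sides with
$$E=\sum_{i<j}(a_i+a_j)\Delta_{ij}.$$
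The left side gives $\sum_{i<j}(a_i+a_j)\deg\phi_{a^{ij}}$.

Next, $E\cdot\gamma=0$. To see this, restrict to $\Delta_\pi$, where $\pi\in\Pi(a)$. If $i$ and
$j$ lie in the same block $B$, then $\cO(\Delta_{ij})$ restricts to the tangent bundle of the
factor indexed by $B$. The total coefficient of these terms is $(|B|-1)a_B=0$. If they lie in
different blocks $B$ and $B'$, it restricts to the bundle of the corresponding diagonal of
$\Delta_\pi$. The total coefficient of these terms is $|B'|a_B+|B|a_{B'}=0$. So $\cO(E)$ is
trivial on every component of $Z_a$.

Finally, consider a branch of $\Gamma$ through a point $Q\in Z_a$. By Lemma~\ref{Lcoll}, the
functions $\delta_i$ all have the same order of vanishing on the branch. Its intersection number
with $E$ at $Q$ is
$$\sum_B\ \sum_{i<j\ {\rm in}\ B}(a_i+a_j)\,{\rm ord}(\xi_i-\xi_j)=\sum_ia_i\,{\rm ord}\,\delta_i=0 .$$
Hence $E\cdot\Gamma=\sum_{i<j}(a_i+a_j)d_g(a^{ij})$, and the result follows by subtraction. \qed

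\section{The proofs of Theorems~\ref{T1} and~\ref{T2}}

Let $\cS$ be the vector space of symmetric functions on signatures of length $g$ that depend only
on the pattern and satisfy the join equation. We have shown that $\rho\in\cS$. Let $\Lambda$ be
the set of partitions of the integer $g$ with no part equal to $1$. For $\lambda\in\Lambda$, let
$\chi_\lambda(a)$ be the number of $\pi\in\Pi(a)$ whose block sizes are the parts of $\lambda$.
We call a signature {\em special} if all of its negative entries are equal to $-1$.

\begin{lemma}\label{Lbasis}
The functions $\chi_\lambda$, for $\lambda\in\Lambda$, form a basis of $\cS$. An element of $\cS$
is determined by its values on special signatures.
\end{lemma}
\proof First, $\chi_\lambda\in\cS$. Indeed, the elements of $\Pi(a^{ij})$ correspond to the
elements of $\Pi(a)$ in which $i$ and $j$ lie in the same block $B$. For fixed $\pi$ and $B$, the
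block sizes after joining do not depend on $i,j\in B$, and
$\sum_{i<j\ {\rm in}\ B}(a_i+a_j)=0$.

Next, for $\lambda\in\Lambda$ with $l$ parts, take the special signature whose positive entries
are $\lambda_1-1,\ldots,\lambda_l-1$. It has length $g$. Every block with sum $0$ contains a
positive entry. So each $\pi\in\Pi(a)$ has at most $l$ blocks, and those with $l$ blocks, of which
there is at least one, have block sizes $\lambda$. By triangularity, the restrictions of the
$\chi_\lambda$ to special signatures are linearly independent.

It now suffices to show that $\dim\cS\le|\Lambda|$. Call two indices {\em equivalent} for $a$ if
each set in the pattern of $a$ contains both or neither of them. If every equivalence class has
sum $0$, the pattern consists of all unions of classes, so it is determined up to relabelling by
an element of $\Lambda$. Suppose that $\sigma\in\cS$ vanishes on all signatures of this kind,
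which imposes at most $|\Lambda|$ conditions. We show that $\sigma(a)=0$ for every $a$. We use
induction on the number of classes and, for a fixed number of classes, downward induction on the
size of a largest class $A$ with $a_A\ne0$.

Replace one entry of $a$ in $A$ by two integers with the same sum, so large in absolute value
that every set with sum $0$ contains both or neither. This gives a signature $b$ of length $g+1$.
Its classes are those of $a$, except that $A$ becomes a class $A'$ of size $|A|+1$. There are
three kinds of term in~(\ref{ejoin}) for $b$.
\begin{itemize}
\item If $i$ and $j$ lie in different classes, then $b^{ij}$ has fewer classes than $a$, so
$\sigma(b^{ij})=0$.
\item If they lie in the same class, other than $A'$, then $b^{ij}$ has as many classes as $a$
and has the larger class $A'$, with nonzero sum. Again $\sigma(b^{ij})=0$.
\item If they both lie in $A'$, then $b^{ij}$ has the pattern of $a$ up to relabelling, so
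$\sigma(b^{ij})=\sigma(a)$.
\end{itemize}
Thus~(\ref{ejoin}) reads $|A|\,a_A\,\sigma(a)=0$, and $\sigma(a)=0$. \qed

\noindent{\bf Proof of Theorem~\ref{T1}:\quad}
For $v=\sum_{i\ne0}v_iz^i$, the expression $R_g(v)$ is homogeneous of degree $g$ in the $v_i$, so
we may write
$$R_g(v)=\frac1{g!}\sum_a\sigma(a)\,v_{a_1}\cdots v_{a_g}$$
for a symmetric function $\sigma$ on signatures of length $g$. Then $\sigma(a)$ is the coefficient
of $u_1\cdots u_g$ in $R_g(\sum_iu_iz^{a_i})$. Modulo the squares of the $u_i$ we have
$$M=1+\sum_B|B|!\,y^{|B|}\prod_{i\in B}u_i,\qquad
\frac{d}{dy}(yM)=1+\sum_B(|B|+1)!\,y^{|B|}\prod_{i\in B}u_i,$$
where $B$ runs over the nonempty sets with $a_B=0$. Expanding~(\ref{eR}) by the binomial theorem,
we see that $\sigma(a)$ is the sum over $\Pi(a)$ in the statement of the theorem. In particular
$\sigma$ is a linear combination of the $\chi_\lambda$, so it belongs to $\cS$. We must prove
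that $\rho=\sigma$, and by Lemma~\ref{Lbasis} it suffices to do so on special signatures.

If $a$ is special then $d_g(a)=0$. For if $f$ had signature $a$, then $1/f$ would have degree $n$
equal to the number of negative entries and a number $l$ of poles equal to the number of positive
entries. So $n+l=g$, contrary to Lemma~\ref{Lgen}(ii). Hence $\rho(a)=g!\prod a_i^2$ for special
$a$. After rescaling $z$, what has to be shown is therefore that
\begin{equation}\label{elag}
\left\langle(D^2v)^g\right\rangle=R_g(v)\qquad\mbox{for}\quad v=z^{-1}+v_1z+v_2z^2+\cdots .
\end{equation}
Change the variable from $z$ to $y=1/v=z+\cdots$. Since
$\langle v^j\rangle={\rm Res}\,y^{-j}\,dz/z$, we have $dz/z=M\,dy/y$. Thus
$D=M^{-1}y\,d/dy$, so
$$Dv=-\frac1{yM},\qquad D^2v=\frac1{yM^3}\,\frac{d}{dy}(yM).$$
Then $\langle(D^2v)^g\rangle={\rm Res}\,(D^2v)^gM\,dy/y=R_g(v)$, which is~(\ref{elag}). This
proves the formula. The partition with one block contributes $g!\,(g(g+1)+1-3g)=g!\,(g-1)^2$,
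which gives the last assertion. \qed

\noindent{\bf Proof of Theorem~\ref{T2}:\quad}
We have just shown that $\Phi_g(v)=\langle(D^2v)^g\rangle-R_g(v)$. The result now follows from
Lemmas~\ref{Lhopf} and~\ref{Lint}. \qed

\section{Almost simple coverings}\label{Sas}

We return to the coverings considered in~\cite{GJtorus}. Let $\alpha$ be a partition of $n$ with
$l$ parts, and suppose that $k=n+l-g+1\ge1$. Let $\nu_g(\alpha)$ be the number of meromorphic
functions on $\sX$ that have poles of orders $\alpha_1,\ldots,\alpha_l$ and have $k$ given general
points of $\CC$ among their branch points. Let $q_1,q_2,\ldots$ be indeterminates, and let
$$\psi_0=\sum_{i\ge1}\frac{i^i}{i!}q_is^i,\qquad
\psi_1=s\frac{\partial\psi_0}{\partial s},\qquad
v=w+\sum_{i\ge1}q_is^i\sum_{j=0}^i\frac{i^j}{j!}w^{j-i}.$$

\begin{corollary}\label{C1}
Let $G_g$ be the right side of the formula in Theorem~\ref{T2}, evaluated for this series $v$ with
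$$D=\frac{w}{1-w}\frac{\partial}{\partial w},\qquad\langle A\rangle=[w^0]\,(1-w)A,$$
and expanded as a power series in the $q_i$ over Laurent series in $w$. Then
$$\nu_g(\alpha)=k!\,[s^nq_\alpha]\,(1-\psi_1)\,e^{n\psi_0}\,G_g .$$
\end{corollary}
\proof In Theorem~\ref{T2} put $p_1=x$, $p_i=0$ for $i\ge2$, and $p_{-i}=q_i$ for $i\ge1$. By
translating the given points we may assume that $0$ is not a branch point of any of the functions
counted. Then $F_g=\sum_\alpha\nu_g(\alpha)x^nq_\alpha/k!$. Let $s=xe^{\psi_0}$ and
$c_i=i^i/(i-1)!$. By~\cite[Prop.~3.1]{GJtransf},
$$l\,\frac{\partial F_0}{\partial q_l}=\frac{c_l}{l^2}s^l-\frac{c_l}{l}\sum_{i\ge1}
\frac{c_iq_is^{l+i}}{l+i}\qquad(l\ge1).$$
Define $w$ by $sz=we^{-w}$. Then $dz/z=(1-w)\,dw/w$, which gives the stated forms of $D$ and
$\langle\,\cdot\,\rangle$.

We claim that the two series called $v$ now agree. The sum
$E_i=\sum_{j=0}^ii^jw^{j-i}/j!$ equals $(sz)^{-i}+O(w)$, so the coefficients of the nonpositive
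powers of $z$ agree. For $l\ge1$, Lagrange's theorem gives $[(sz)^l]\,w=c_l/l^2$ and
$$[(sz)^l]\,E_i=-\frac1l\sum_{j=0}^{i-1}\frac{(i-j)\,i^j\,l^{\,l+i-j}}{j!\,(l+i-j)!}
=-\frac{c_ic_l}{l(l+i)} .$$
The sum telescopes, since its $j$-th term is $(t_{j+1}-t_j)/(l+i)$, where
$t_j=j\,i^jl^{\,l+i-j+1}/(j!\,(l+i-j)!)$. This proves the claim, so $F_g=G_g$. The result follows
by applying Lagrange's theorem to $s=xe^{\psi_0}$. \qed

For simple coverings we put $q_1=1$ and $q_i=0$ for $i\ge2$, so that $s=xe^s$ and $v=w+s+s/w$.
Then
$$F_g=[w^0]\left(w-2s+\frac sw\right)^g\,\frac{(1-w)^{2-3g}-(1-s/w)^{2-3g}}{w-s/w}-(3g-2)R_g(v).$$
For example, $F_2=8s/(1-s)^2-8s+4s^2=20x^2+64x^3+\cdots$. The first coefficient gives
$\nu_2(1^2)=3!\cdot20=6\cdot5\cdot4$, the number of ways of sending three of the six hyperelliptic
branch points to three given points. The second gives $\nu_2(1^3)=5!\cdot64=7680$.

\end{document}
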